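\documentclass[a4paper,11pt]{article}
\usepackage[top=30truemm,bottom=30truemm,left=25truemm,right=25truemm]{geometry}
\usepackage{amsthm,amssymb,mathtools}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title{Necessary and sufficient conditions for convergence in the $q$-discrete and non-autonomous discrete Toda equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The extended $q$-discrete Toda equation is known to converge to matrix eigenvalues when these are simple and have distinct moduli.
We give a necessary and sufficient condition for convergence that holds for every unreduced complex tridiagonal matrix and every sequence of complex shifts without breakdown, together with the leading term of each subdiagonal entry.
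For the $q$-discrete Toda equation and Lotka--Volterra system, the condition says that distinct eigenvalues of equal modulus have multiplicities of opposite parity.
We also obtain an exact criterion for the $q$-discrete evolution of Hessenberg matrices, and a fixed sequence of shifts for which convergence needs no assumption on the spectrum.
\end{abstract}

\section{Introduction}
\label{sec:1}
The finite Toda equation
\begin{align}
\label{eqn:Toda}
\frac{dx_k}{dt}=y_k-y_{k-1},\qquad \frac{dy_k}{dt}=y_k(x_{k+1}-x_k),\qquad y_0=y_m=0,
\end{align}
deforms an $m\times m$ tridiagonal matrix without changing its eigenvalues.
It interpolates the $QR$ algorithm \cite{Symes}, and its discrete versions are the quotient-difference (qd) algorithm \cite{Rutishauser} and the shifted $LR$ transformation.
The latter is also called the non-autonomous discrete Toda equation.
Area et al.\ \cite{Area} introduced $q$-analogues of \eqref{eqn:Toda} and of the Lotka--Volterra (LV) system.
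Watanabe, Shinjo and Iwasaki \cite{WSI} extended and discretized both, and identified them with $LR$ transformations whose shifts $\mu^{(n)}$ tend to zero geometrically.
Their main result \cite[Theorems 5.6 and 5.7]{WSI} is convergence to the eigenvalues when $|\lambda_1-\mu^{(n)}|>\dots>|\lambda_m-\mu^{(n)}|$.
The proof uses these inequalities uniformly in $n$, so it covers the case $|\lambda_1|>\dots>|\lambda_m|$.
Similar sufficient conditions for other shifts appear in \cite{MT,SNIK}.
Totally nonnegative Hessenberg matrices with simple positive eigenvalues are treated in \cite{WSYI}.
\par
More is known when there are no shifts.
Parlett \cite{Parlett} proved that the basic $QR$ algorithm splits an unreduced Hessenberg matrix into blocks of order at most two exactly when each modulus is shared by at most two eigenvalues of even and two of odd multiplicity.
The same competition between powers of $n$ governs rows of the Pad\'e table, and hence the qd algorithm, for which Sidi \cite{Sidi} gave sufficient conditions (see also \cite{KS}).
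Ferreira and Parlett \cite{FP} proved convergence of the basic $LR$ algorithm for tridiagonal matrices with a single eigenvalue.
For general shifts, the interpretation as subspace iteration \cite{PP,WE} gives sufficient conditions.
We are not aware of an earlier necessary and sufficient condition that allows both arbitrary shifts and multiple eigenvalues.
\par
The purpose of this paper is to give one.
To an eigenvalue of multiplicity $r$ we attach $r$ weights, which are ratios of Toeplitz determinants depending only on that eigenvalue and the shifts.
Our main result, Theorem \ref{thm:main}, states that the iteration converges to triangular form if and only if the $m$ weights form a chain in which each is negligible compared with the preceding one.
The subdiagonal entries are then asymptotic to explicit multiples of the ratios of consecutive weights.
The shifts need not be real, convergent or bounded.
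In the $q$-case we obtain a parity criterion of Parlett's type for the equations of \cite{WSI}.
We also find that a defective zero eigenvalue is approached geometrically, unlike a defective nonzero one.
We use the subspace viewpoint of \cite{PP,WE} and expansions in Pl\"ucker coordinates, which are familiar for Toda flows with simple spectrum \cite{KW}.
The steps that make arbitrary shifts accessible are Lemmas \ref{lem:local} and \ref{lem:factor}.
\par
Section \ref{sec:2} recalls the equations and relates them to subspaces.
Section \ref{sec:3} proves the criterion for arbitrary shifts.
Section \ref{sec:4} applies it to the extended $q$-discrete Toda equation and LV system and gives two examples.
Section \ref{sec:5} treats Hessenberg matrices, and Section \ref{sec:6} concludes.

\section{The $q$-discrete Toda equation and similarity transformations}
\label{sec:2}
In this section, we fix notation and translate convergence of matrices into convergence of subspaces.
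\par
Let $m\ge2$, $0<q<1$, $t^{(0)}>0$, $t^{(n)}\coloneqq q^{-n}t^{(0)}$ and $h^{(n)}\coloneqq(1-q)t^{(n)}$.
The extended $q$-discrete Toda equation of \cite{WSI} consists of $M+1$ uncoupled copies of
\begin{align}
\label{eqn:qdToda}
\left\{\begin{aligned}
& x_k^{(n+1)}-x_k^{(n)}=h^{(n)}\bigl(g_k^{(n)}-g_{k-1}^{(n)}\bigr),\quad k=1,\dots,m,\\
& y_k^{(n+1)}-y_k^{(n)}=h^{(n)}g_k^{(n)}\bigl(x_{k+1}^{(n)}-x_k^{(n+1)}\bigr),\quad k=1,\dots,m-1,\\
& g_1^{(n)}=\frac{y_1^{(n)}}{1+h^{(n)}x_1^{(n)}},\quad
g_k^{(n)}=\frac{y_k^{(n)}g_{k-1}^{(n)}}{y_{k-1}^{(n+1)}}\ \ (1<k<m),\quad g_0^{(n)}=g_m^{(n)}=0.
\end{aligned}\right.
\end{align}
We therefore study one copy, and our results apply to each copy for every $M$.
\par
By a \emph{Hessenberg matrix} we mean a complex $m\times m$ matrix with ones on the superdiagonal and zeros above it.
If it is tridiagonal, we write $x_k$ and $y_k$ for its diagonal and subdiagonal entries, and call it \emph{unreduced} if all $y_k\ne0$.
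For a Hessenberg matrix $A=A^{(0)}$ and shifts $\mu^{(n)}\in\C$, consider
\begin{align}
\label{eqn:LR}
A^{(n)}-\mu^{(n)}I=L^{(n)}R^{(n)},\qquad A^{(n+1)}=R^{(n)}L^{(n)}+\mu^{(n)}I,
\end{align}
where $L^{(n)}$ is unit lower triangular and $R^{(n)}$ is nonsingular upper triangular.
In the tridiagonal case, let $Q_k^{(n)}$ be the diagonal entries of $R^{(n)}$ and $E_k^{(n)}$ the subdiagonal entries of $L^{(n)}$, with $E_0^{(n)}=E_m^{(n)}=0$.
Then \eqref{eqn:LR} reads
\begin{align}
\label{eqn:QE}
\begin{aligned}
x_k^{(n)}&=Q_k^{(n)}+E_{k-1}^{(n)}+\mu^{(n)}, & y_k^{(n)}&=Q_k^{(n)}E_k^{(n)},\\
x_k^{(n+1)}&=Q_k^{(n)}+E_k^{(n)}+\mu^{(n)}, & y_k^{(n+1)}&=Q_{k+1}^{(n)}E_k^{(n)}.
\end{aligned}
\end{align}
With $\mu^{(n)}=-1/h^{(n)}$ and $E_k^{(n)}=h^{(n)}g_k^{(n)}$, this is \eqref{eqn:qdToda} \cite[Section 3]{WSI}.
We call these shifts the \emph{$q$-shifts}.
\par
Put $\rho^{(n)}(z)\coloneqq\prod_{i=0}^{n-1}(z-\mu^{(i)})$, $\hat L^{(n)}\coloneqq L^{(0)}\cdots L^{(n-1)}$ and $\hat R^{(n)}\coloneqq R^{(n-1)}\cdots R^{(0)}$.
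Induction gives
\begin{align}
\label{eqn:acc}
\rho^{(n)}(A)=\hat L^{(n)}\hat R^{(n)},\qquad
A^{(n)}=(\hat L^{(n)})^{-1}A\hat L^{(n)}=\hat R^{(n)}A(\hat R^{(n)})^{-1}.
\end{align}
Since $\rho^{(n+1)}(A)=\hat L^{(n)}(A^{(n)}-\mu^{(n)}I)\hat R^{(n)}$, all steps of \eqref{eqn:LR} exist if and only if no leading principal minor of any $\rho^{(n)}(A)$ vanishes.
\emph{We assume this absence of breakdown throughout.}
In particular, no shift is an eigenvalue.
If the shifts are $\theta$ times a fixed sequence of nonzero numbers, the leading minors of $\prod_{i<n}(I-A/\mu^{(i)})$ are polynomials in $1/\theta$ with constant term $1$.
Thus, for given $A$, the assumption excludes only countably many $\theta$, and for the $q$-shifts only countably many $t^{(0)}$.
\par
Let $e_k$ be the $k$th unit vector.
The matrix $K(A)$ with rows $e_1^\top A^i$, $0\le i<m$, is unit lower triangular.
For unreduced tridiagonal $A$, define
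\[H_k^{(n)}\coloneqq\det\bigl(e_1^\top A^{i+l}\rho^{(n)}(A)e_1\bigr)_{i,l=0}^{k-1},\qquad H_0^{(n)}\coloneqq1,\qquad d_k^{(n)}\coloneqq H_k^{(n)}/H_{k-1}^{(n)}.\]
The Hankel matrix of order $m$ equals $K(A)\rho^{(n)}(A)\,(e_1,Ae_1,\dots,A^{m-1}e_1)$.
The last factor is upper triangular with $k$th diagonal entry $y_1^{(0)}\cdots y_{k-1}^{(0)}$.
Hence our assumption is exactly the assumption $H_k^{(n)}\neq0$ of \cite{WSI}, and $d_k^{(n)}=\hat R^{(n)}_{kk}y_1^{(0)}\cdots y_{k-1}^{(0)}$.
By \eqref{eqn:acc}, the usual determinantal formulas hold for any spectrum:
\begin{align}
\label{eqn:det}
y_k^{(n)}=d_{k+1}^{(n)}/d_k^{(n)},\qquad Q_k^{(n)}=d_k^{(n+1)}/d_k^{(n)}.
\end{align}
\par
Let $W_k^{(n)}\coloneqq\rho^{(n)}(A)\spn(e_1,\dots,e_k)$, which is the span of the first $k$ columns of $\hat L^{(n)}$.
Limits of subspaces are taken in the Grassmannian.
The next lemma is the form of subspace iteration that we need.
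\begin{lemma}[cf.~\cite{PP,WE}]
\label{lem:flag}
Let $A$ be a Hessenberg matrix.
\begin{enumerate}
\item[(i)] Let $0=k_0<k_1<\dots<k_s=m$, and suppose that each $W_{k_i}^{(n)}$ tends to an $A$-invariant subspace $W_{k_i}$.
Then the characteristic polynomial of the diagonal block of $A^{(n)}$ with indices $k_{i-1}+1,\dots,k_i$ tends to that of $A$ on $W_{k_i}/W_{k_{i-1}}$.
If $s=m$, then $A^{(n)}$ tends to an upper bidiagonal matrix.
\item[(ii)] If $A^{(n)}$ converges, so does every $W_k^{(n)}$.
If the limit matrix is upper bidiagonal, the limit subspaces are invariant.
\item[(iii)] If the shifts are bounded and $W_k^{(n)}$ converges, its limit is invariant.
\end{enumerate}
\end{lemma}
\begin{proof}
If the first nonzero entry of a vector $v$ is in position $l>k$, those of $v,Av,\dots,A^kv$ are in positions $l,l-1,\dots,l-k$, so these $k+1$ vectors are independent.
Hence every $k$-dimensional invariant subspace is a graph over the first $k$ coordinates.
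The same is true of $W_k^{(n)}$.
For $k_{i-1}<l\le k_i$, let the $l$th column of $Z^{(n)}$ be the vector in $W_{k_i}^{(n)}$ whose first $k_i$ entries are those of $e_l$.
Then $Z^{(n)}$ is unit lower triangular and tends to a matrix $Z$ such that $Z^{-1}AZ$ is block upper triangular.
The matrix $D^{(n)}\coloneqq(Z^{(n)})^{-1}\hat L^{(n)}$ is unit lower triangular and preserves each $\spn(e_1,\dots,e_{k_i})$.
So it is block diagonal, and it is $I$ if $s=m$.
Since $D^{(n)}A^{(n)}(D^{(n)})^{-1}\to Z^{-1}AZ$, we obtain (i).
\par
From $e_1^\top(\hat L^{(n)})^{-1}=e_1^\top$ we get $\hat L^{(n)}=K(A)^{-1}K(A^{(n)})$, which gives (ii).
For (iii), pass to the limit in $(A-\mu^{(n)}I)W_k^{(n)}=W_k^{(n+1)}$ along a subsequence on which the shifts converge.
\end{proof}
\begin{lemma}
\label{lem:Ger}
If a tridiagonal Hessenberg matrix has $|y_k|\le\varepsilon^2$ for all $k$, its eigenvalues can be listed, with multiplicity, so that the $k$th is within $4m\varepsilon$ of $x_k$.
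\end{lemma}
\begin{proof}
The complex symmetric tridiagonal matrix with entries $x_k$ and $\sqrt{y_k}$ has the same characteristic polynomial.
By Gershgorin's theorem, each connected component of the union of the discs $|z-x_k|\le2\varepsilon$ contains as many eigenvalues as discs.
\end{proof}

\section{Toeplitz determinants and convergence for arbitrary shifts}
\label{sec:3}
In this section, $A$ is unreduced tridiagonal and the shifts are arbitrary.
We first study one eigenvalue at a time, and then combine the eigenvalues.
No argument here compares two different times, so everything remains valid when $n$ runs through a subsequence.
\par
Write $p(z)\coloneqq\det(zI-A)=\prod_{a=1}^N(z-\lambda_a)^{m_a}$ with distinct $\lambda_a$, and put
\[c_a\coloneqq\lim_{z\to\lambda_a}(z-\lambda_a)^{m_a}\,e_1^\top(zI-A)^{-1}e_1.\]
By their three-term recurrence, consecutive trailing principal minors of $zI-A$ have no common root.
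Hence $c_a\ne0$.
Expand $\rho^{(n)}(\lambda_a+\zeta)=\sum_i\rho_{a,i}^{(n)}\zeta^i$, where $\rho_{a,i}^{(n)}=0$ for $i<0$, and define
\begin{align}
\label{eqn:weights}
T_{a,0}^{(n)}\coloneqq1,\qquad
T_{a,j}^{(n)}\coloneqq\det\bigl(\rho_{a,\,m_a-j+i-l}^{(n)}\bigr)_{i,l=1}^{j},\qquad
\omega_{a,j}^{(n)}\coloneqq\frac{T_{a,j}^{(n)}}{T_{a,j-1}^{(n)}},\qquad j=1,\dots,m_a.
\end{align}
We call $\omega_{a,j}^{(n)}$ the \emph{weight} with \emph{label} $(a,j)$.
A simple eigenvalue has the single weight $\rho^{(n)}(\lambda_a)$.
\par
Let $V_a\coloneqq\C[\zeta]/(\zeta^{m_a})$.
With $\rho=\rho^{(n)}(\lambda_a+\zeta)$, consider the elements
\[\xi_{a,j}^{(n)}\coloneqq\rho\wedge\zeta\rho\wedge\dots\wedge\zeta^{j-1}\rho,\qquad
v_{a,j}\coloneqq\zeta^{m_a-j}\wedge\dots\wedge\zeta^{m_a-1}\]
of $\bigwedge^jV_a$, both equal to $1$ if $j=0$.
In the monomial basis, $T_{a,j}^{(n)}$ is the coefficient of $v_{a,j}$ in $\xi_{a,j}^{(n)}$.
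The following lemma shows that these coefficients control all the others.
\begin{lemma}
\label{lem:local}
Fix $a$, and suppose that all $T_{a,j}^{(n)}$ are nonzero for large $n$.
The following are equivalent:
\begin{enumerate}
\item[(A)] $\xi_{a,j}^{(n)}/T_{a,j}^{(n)}\to v_{a,j}$ for $j=1,\dots,m_a$;
\item[(B)] $\omega_{a,j+1}^{(n)}/\omega_{a,j}^{(n)}\to0$ for $j=1,\dots,m_a-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop $a$ and $n$, and put $r=m_a$.
Let $\langle f,g\rangle$ be the coefficient of $\zeta^{r-1}$ in $fg$.
This pairing is nondegenerate on $V$ and independent of $n$.
Reversing the rows in \eqref{eqn:weights} shows that the functional $f\mapsto\langle\rho,f\rangle$ on $\C[\zeta]$ has Hankel determinants $(-1)^{j(j-1)/2}T_j\ne0$ for $j\le r$.
It therefore has unique monic orthogonal polynomials $\pi_0,\dots,\pi_r$, and with $\pi_{-1}=0$ they satisfy \cite[Chapter I]{Chihara}
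\[\pi_{j+1}=(\zeta-\alpha_{j+1})\pi_j-\beta_j\pi_{j-1},\qquad
\beta_j=-\frac{T_{j+1}T_{j-1}}{T_j^2}=-\frac{\omega_{j+1}}{\omega_j}\quad(1\le j<r).\]
Since $\zeta^r$ is orthogonal to every polynomial, $\pi_r=\zeta^r$.
Thus the tridiagonal Hessenberg matrix with entries $\alpha_j,\beta_j$ is nilpotent.
By Lemma \ref{lem:Ger}, (B) holds if and only if all $\alpha_j$ and $\beta_j$ tend to $0$.
By the recurrence, this holds if and only if $\pi_j\to\zeta^j$ for all $j$.
\par
On the other hand, (A) says that $\spn(\rho,\dots,\zeta^{j-1}\rho)\to\zeta^{r-j}V$ for all $j$.
Taking annihilators under $\langle\cdot,\cdot\rangle$, we see that it is equivalent to
\[\spn(\pi_j,\dots,\pi_{r-1})\to\spn(\zeta^j,\dots,\zeta^{r-1})\quad\text{for all }j.\]
The left side is a graph over the right side, and $\pi_j$ is its point over $\zeta^j$.
So (A) too is equivalent to $\pi_j\to\zeta^j$ for all $j$.
\end{proof}
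Since $e_1$ is a cyclic vector, the correspondence $f(A)e_1\leftrightarrow f\leftrightarrow(f(\lambda_a+\zeta))_a$ identifies $\C^m$ with $\C[z]/(p)$ and with $\bigoplus_aV_a$.
The subspace $W_k^{(n)}$ is then represented by
\[\Xi_k^{(n)}\coloneqq\rho^{(n)}\wedge z\rho^{(n)}\wedge\dots\wedge z^{k-1}\rho^{(n)}.\]
For $\kappa=(\kappa_1,\dots,\kappa_N)$ with $0\le\kappa_a\le m_a$, put $|\kappa|\coloneqq\sum_a\kappa_a$ and
\[\Lambda_\kappa\coloneqq\bigotimes_a{\textstyle\bigwedge^{\kappa_a}}V_a,\quad
v_\kappa\coloneqq\bigotimes_av_{a,\kappa_a},\quad
T_\kappa^{(n)}\coloneqq\prod_aT_{a,\kappa_a}^{(n)},\quad
\Delta_\kappa\coloneqq\prod_{a<b}(\lambda_b-\lambda_a)^{\kappa_a\kappa_b}.\]
Then $\bigwedge^k\C^m=\bigoplus_{|\kappa|=k}\Lambda_\kappa$.
The invariant subspaces of $A$ are the ideals $V_\kappa\coloneqq\bigoplus_a\zeta^{m_a-\kappa_a}V_a$.
The subspace $V_\kappa$ is represented by $v_\kappa$, and $A$ has characteristic polynomial $\prod_a(z-\lambda_a)^{\kappa_a}$ on it.
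Different eigenvalues interact only through a factor that does not depend on time.
\begin{lemma}
\label{lem:factor}
There are invertible linear maps $G_\kappa$ of $\Lambda_\kappa$, independent of $n$, such that $G_\kappa v_\kappa=\Delta_\kappa v_\kappa$ and
\[\Xi_k^{(n)}=\sum_{|\kappa|=k}G_\kappa\Bigl(\bigotimes_a\xi_{a,\kappa_a}^{(n)}\Bigr).\]
\end{lemma}
\begin{proof}
Represent $f_1\wedge\dots\wedge f_k$ by $\det(f_l(z_i))$.
By Laplace expansion, its component in $\Lambda_\kappa$ is obtained by substituting for $z_1,\dots,z_k$ the quantities $\lambda_a+\zeta_{a,i}$, $1\le i\le\kappa_a$, in lexicographic order, and reducing modulo all $\zeta_{a,i}^{m_a}$.
In this way $\Lambda_\kappa$ becomes the space of truncated polynomials that are antisymmetric in each group of variables.
Now $\Xi_k^{(n)}$ is represented by $\prod_i\rho^{(n)}(z_i)\prod_{i<l}(z_l-z_i)$.
The factors involving only one group give $\bigotimes_a\xi_{a,\kappa_a}^{(n)}$.
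Let $G_\kappa$ be multiplication by the remaining factor
\[\prod_{a<b}\prod_{i,l}(\lambda_b-\lambda_a+\zeta_{b,l}-\zeta_{a,i}).\]
It is symmetric in each group and has constant term $\Delta_\kappa\ne0$.
The map $G_\kappa-\Delta_\kappa$ raises the degree.
So it is nilpotent, and it kills $v_\kappa$, which has the highest degree in $\Lambda_\kappa$.
\end{proof}
\begin{proposition}
\label{prop:expansion}
If (A) holds for every $a$, then
\begin{align}
\label{eqn:expansion}
\Xi_k^{(n)}=\sum_{|\kappa|=k}T_\kappa^{(n)}\bigl(\Delta_\kappa v_\kappa+o(1)\bigr),\qquad
H_k^{(n)}=\sum_{|\kappa|=k}T_\kappa^{(n)}\bigl(\gamma_\kappa+o(1)\bigr),
\end{align}
where the term with index $\kappa$ in the first sum lies in $\Lambda_\kappa$, and $\gamma_\kappa\coloneqq\Delta_\kappa^2\prod_a(-1)^{\kappa_a(\kappa_a-1)/2}c_a^{\kappa_a}\neq0$.
\end{proposition}
\begin{proof}
The first formula follows from Lemma \ref{lem:factor}.
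Put ${\cal L}(f)\coloneqq e_1^\top f(A)e_1$ and $\ell(f_1\wedge\dots\wedge f_k)\coloneqq\det({\cal L}(z^{i-1}f_l))_{i,l=1}^k$.
Then $H_k^{(n)}=\ell(\Xi_k^{(n)})$, so it remains to compute $\ell(v_\kappa)$.
By the residue theorem for the resolvent, ${\cal L}(f)$ for $f\in V_a$ is the coefficient of $\zeta^{m_a-1}$ in $(c_a+O(\zeta))f$.
Hence the column belonging to $\zeta^{m_a-1-s}\in V_a$ is $c_a/s!$ times the $s$th derivative of $(1,z,\dots,z^{k-1})^\top$ at $\lambda_a$, plus a combination of lower derivatives at $\lambda_a$.
Remove the lower derivatives by column operations and reverse the columns of each group.
What remains is a confluent Vandermonde determinant, with value $\Delta_\kappa$.
Thus $\ell(v_\kappa)=\gamma_\kappa/\Delta_\kappa$.
\end{proof}
An \emph{ordering} is a list $a_1,\dots,a_m$ in which each $a$ occurs $m_a$ times.
Given an ordering, let $\kappa(k)_a$ be the number of occurrences of $a$ among $a_1,\dots,a_k$, and put
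\[j_k\coloneqq\kappa(k)_{a_k},\qquad
\omega_k^{(n)}\coloneqq\omega_{a_k,j_k}^{(n)},\qquad
C_k\coloneqq\frac{\gamma_{\kappa(k)}}{\gamma_{\kappa(k-1)}}=(-1)^{j_k-1}c_{a_k}\prod_{i<k,\ a_i\ne a_k}(\lambda_{a_k}-\lambda_{a_i})^2.\]
Every label occurs exactly once among the $(a_k,j_k)$.
We write $f\sim g$ for $f/g\to1$.
We can now state the main theorem.
\begin{theorem}
\label{thm:main}
Let $A$ be an unreduced complex tridiagonal matrix, let $\mu^{(n)}$ be any complex shifts for which \eqref{eqn:LR} does not break down, and fix an ordering.
The following are equivalent:
\begin{enumerate}
\item[(i)] $x_k^{(n)}\to\lambda_{a_k}$ for $k=1,\dots,m$, and $y_k^{(n)}\to0$ for $k=1,\dots,m-1$;
\item[(ii)] all $T_{a,j}^{(n)}$ are nonzero for large $n$, and $\omega_{k+1}^{(n)}/\omega_k^{(n)}\to0$ for $k=1,\dots,m-1$.
\end{enumerate}
When they hold,
\begin{align}
\label{eqn:rate}
d_k^{(n)}\sim C_k\,\omega_k^{(n)},\qquad
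y_k^{(n)}\sim\frac{C_{k+1}}{C_k}\,\frac{\omega_{k+1}^{(n)}}{\omega_k^{(n)}}.
\end{align}
\end{theorem}
\begin{proof}
Assume (ii).
The label $(a,j)$ precedes $(a,j+1)$, so (B), and hence (A), holds for every $a$.
For $|\kappa|=k$, the number $T_\kappa^{(n)}$ is a product of $k$ weights with distinct labels, and $T_{\kappa(k)}^{(n)}=\omega_1^{(n)}\cdots\omega_k^{(n)}$.
Therefore
\begin{align}
\label{eqn:dominant}
T_\kappa^{(n)}/T_{\kappa(k)}^{(n)}\to0\qquad\text{for }|\kappa|=k,\ \kappa\ne\kappa(k).
\end{align}
By \eqref{eqn:expansion}, $W_k^{(n)}\to V_{\kappa(k)}$ and $H_k^{(n)}\sim\gamma_{\kappa(k)}T_{\kappa(k)}^{(n)}$.
Lemma \ref{lem:flag}(i) gives (i), and \eqref{eqn:det} gives \eqref{eqn:rate}.
\par
Assume (i).
By Lemma \ref{lem:flag}(ii) and (i), $W_k^{(n)}\to V_{\kappa(k)}$.
Fix $k$ and choose scalars $s_n$ with $s_n\Xi_k^{(n)}\to v_{\kappa(k)}$.
Taking the component in $\Lambda_{\kappa(k)}$ and applying $G_{\kappa(k)}^{-1}$, we obtain
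\[s_n\bigotimes_a\xi_{a,\kappa(k)_a}^{(n)}\to\Delta_{\kappa(k)}^{-1}v_{\kappa(k)}.\]
The coefficient of $v_{\kappa(k)}$ gives $s_nT_{\kappa(k)}^{(n)}\to\Delta_{\kappa(k)}^{-1}$.
So each $T_{a,\kappa(k)_a}^{(n)}$ is nonzero for large $n$, and
\[\bigotimes_a\bigl(\xi_{a,\kappa(k)_a}^{(n)}/T_{a,\kappa(k)_a}^{(n)}\bigr)\to v_{\kappa(k)}.\]
In every factor with $a\ne a_k$ take the coefficient of $v_{a,\kappa(k)_a}$, which is $1$.
This leaves the limit in (A) for the label $(a_k,j_k)$.
As $k$ is arbitrary, (A) holds for every $a$, and \eqref{eqn:expansion} is valid.
The convergence $W_k^{(n)}\to V_{\kappa(k)}$ now forces \eqref{eqn:dominant}.
\par
If $a_{k+1}\ne a_k$, let $\kappa$ be obtained from $\kappa(k-1)$ by increasing the entry with index $a_{k+1}$ by one.
The ratio in \eqref{eqn:dominant} is then $\omega_{k+1}^{(n)}/\omega_k^{(n)}$.
If $a_{k+1}=a_k$, that ratio tends to $0$ by Lemma \ref{lem:local}.
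This proves (ii).
\end{proof}
\noindent
For given shifts, both convergence to triangular form and the order of the limits thus depend on $A$ only through its characteristic polynomial.
The theorem also limits what can be gained from explicit shifts, whose study was proposed in \cite{WSI}.
\begin{corollary}
\label{cor:lower}
Suppose that (i) holds, and that $|\mu^{(n)}-\lambda_a|\ge\delta>0$ for all $n$ and some $a$ with $m_a\ge2$.
Then $\liminf_{n\to\infty}n^2\max_k|y_k^{(n)}|>0$.
\end{corollary}
\begin{proof}
Put $r=m_a$.
The quotient $\rho_{a,r-1}^{(n)}/\rho_{a,0}^{(n)}$ is the elementary symmetric polynomial of degree $r-1$ in the numbers $1/(\lambda_a-\mu^{(i)})$, $i<n$.
Hence
\[\prod_{j=1}^{r-1}\biggl|\frac{\omega_{a,j+1}^{(n)}}{\omega_{a,j}^{(n)}}\biggr|^{r-j}
=\frac{|T_{a,r}^{(n)}|}{|T_{a,1}^{(n)}|^r}
=\biggl|\frac{\rho_{a,0}^{(n)}}{\rho_{a,r-1}^{(n)}}\biggr|^r\ge\Bigl(\frac\delta n\Bigr)^{r(r-1)}.\]
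So for each large $n$ one of the ratios on the left has modulus at least $(\delta/n)^2$.
By \eqref{eqn:rate}, each ratio is asymptotic to a constant times a nonempty product of the $y_k^{(n)}$, all of which tend to $0$.
\end{proof}

\section{Asymptotic convergence in the $q$-discrete Toda equation and Lotka--Volterra system}
\label{sec:4}
In this section, we compute the weights for the $q$-shifts and classify the solutions of \eqref{eqn:qdToda} with unreduced initial matrix.
We then pass to the LV system.
\par
For $0<\tau\le1$, put $[i]_\tau\coloneqq1+\tau+\dots+\tau^{i-1}$, $[i]_\tau!\coloneqq[1]_\tau\cdots[i]_\tau$ and
\[\psi_\tau(\zeta)=\sum_{i\ge0}\psi_{\tau,i}\zeta^i\coloneqq\sum_{i\ge0}\frac{\tau^{i(i-1)/2}}{[i]_\tau!}\zeta^i.\]
Then $\psi_1(\zeta)=e^\zeta$, and $\psi_q(\zeta)=\prod_{i\ge0}(1+(1-q)q^i\zeta)$ by Euler's identity.
Let $\nu$ be a partition whose conjugate $\nu'$ has at most $j$ parts.
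The dual Jacobi--Trudi identity and the hook formula \cite[Chapter I, (3.5) and \S3, Example 2]{Macdonald} give
\begin{align}
\label{eqn:hook}
\det\bigl(\psi_{\tau,\,\nu'_l-l+i}\bigr)_{i,l=1}^j=\frac{\tau^{\sum_i(i-1)\nu_i}}{\prod_h[h]_\tau}>0,
\end{align}
where $h$ runs over the hook lengths of $\nu$.
The case $\tau=1$ follows by continuity.
\begin{proposition}
\label{prop:qweights}
For the $q$-shifts, put $\Pi(\lambda)\coloneqq\prod_{i\ge0}\bigl(1+q^i/(h^{(0)}\lambda)\bigr)$ and $r=m_a$.
All $T_{a,j}^{(n)}$ are nonzero for large $n$, and
\begin{align}
\label{eqn:qweights}
\omega_{a,j}^{(n)}\sim
\begin{dcases}
\Pi(\lambda_a)\frac{(j-1)!}{(r-j)!}\,\lambda_a^n\Bigl(\frac n{\lambda_a}\Bigr)^{r-2j+1}, & \lambda_a\ne0,\\
\frac{q^{n(n-1)/2}}{(h^{(0)})^n}\,\frac{[j-1]_q!}{[r-j]_q!}\,q^{(r-j)(r-3j+1)/2}\,(qt^{(n)})^{r-2j+1}, & \lambda_a=0.
\end{dcases}
\end{align}
\end{proposition}
\begin{proof}
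Put $(\sigma_a^{(n)},\tau)\coloneqq(n/\lambda_a,1)$ if $\lambda_a\ne0$, and $(\sigma_a^{(n)},\tau)\coloneqq(qt^{(n)},q)$ if $\lambda_a=0$.
Then, locally uniformly in $\zeta$,
\begin{align}
\label{eqn:scaling}
\frac{\rho^{(n)}(\lambda_a+\zeta/\sigma_a^{(n)})}{\rho^{(n)}(\lambda_a)}\to\psi_\tau(\zeta),\qquad|\sigma_a^{(n)}|\to\infty.
\end{align}
Indeed, in the first case the quotient is $\prod_{i<n}\bigl(1+\frac\zeta n\frac{\lambda_a}{\lambda_a-\mu^{(i)}}\bigr)$ with $\mu^{(i)}\to0$.
In the second case it is $\prod_{i<n}(1+(1-q)q^i\zeta)$.
Applying \eqref{eqn:hook} to the partition with $r-j$ parts equal to $j$, we obtain
\[T_{a,j}^{(n)}\sim\rho^{(n)}(\lambda_a)^j\,(\sigma_a^{(n)})^{j(r-j)}\,\tau^{j(r-j)(r-j-1)/2}\prod_{i=1}^j\frac{[i-1]_\tau!}{[r-i]_\tau!}.\]
We have $\rho^{(n)}(0)=q^{n(n-1)/2}(h^{(0)})^{-n}$.
For $\lambda_a\neq0$ we have $\rho^{(n)}(\lambda_a)\sim\Pi(\lambda_a)\lambda_a^n$, where $\Pi(\lambda_a)\ne0$ because no shift is an eigenvalue.
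Taking ratios gives \eqref{eqn:qweights}.
\end{proof}
Define the \emph{level} of the label $(a,j)$ to be the pair $(|\lambda_a|,\,m_a-2j+1)$, and compare levels lexicographically.
By \eqref{eqn:qweights}, a weight of lower level is negligible compared with one of higher level.
The ratio of two weights of equal level stays bounded away from $0$ and $\infty$.
For the rest of this section, we fix an ordering in which the levels of the $(a_k,j_k)$ are nonincreasing.
\begin{theorem}
\label{thm:parity}
For the $q$-discrete Toda equation \eqref{eqn:qdToda}, the following are equivalent:
\begin{enumerate}
\item[(a)] every $x_k^{(n)}$ converges;
\item[(b)] $\liminf_{n\to\infty}\max_k|y_k^{(n)}|=0$;
\item[(c)] any two distinct eigenvalues of equal modulus have multiplicities of opposite parity.
\end{enumerate}
When they hold, $x_k^{(n)}\to\lambda_{a_k}$, and $y_k^{(n)}\to0$ with the leading term given by \eqref{eqn:rate} and \eqref{eqn:qweights}.
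\end{theorem}
\begin{proof}
The sets $\{m_a-1,m_a-3,\dots,1-m_a\}$ and $\{m_b-1,m_b-3,\dots,1-m_b\}$ meet exactly when $m_a-m_b$ is even.
So (c) says that all levels are distinct, and Theorem \ref{thm:main} then gives (a) and the last assertion.
If (a) holds, \eqref{eqn:QE} shows that $E_k^{(n)}=\sum_{i\le k}(x_i^{(n+1)}-x_i^{(n)})\to0$ and that $Q_k^{(n)}$ is bounded.
Hence $y_k^{(n)}\to0$, which gives (b).
If (b) holds, Lemma \ref{lem:Ger} provides a subsequence along which Theorem \ref{thm:main}(i) holds for some ordering.
Along it, the ratio of any two weights with distinct labels tends to $0$ or $\infty$.
Hence all levels are distinct.
\end{proof}
\noindent
Even when (c) fails, the equation splits the matrix into blocks.
\begin{theorem}
\label{thm:blocks}
For any spectrum, partition $\{1,\dots,m\}$ into maximal intervals on which the level of $(a_k,j_k)$ is constant.
For each interval $J$, the characteristic polynomial of the corresponding diagonal block of $A^{(n)}$ tends to $\prod_{k\in J}(z-\lambda_{a_k})$, whose roots are simple and of equal modulus.
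If $k<m$ is the last index of an interval, then $y_k^{(n)}=O(\omega_{k+1}^{(n)}/\omega_k^{(n)})\to0$.
\end{theorem}
\begin{proof}
Condition (B) holds for every $a$ by \eqref{eqn:qweights}, so \eqref{eqn:expansion} is valid.
It gives $H_l^{(n)}=O(T_{\kappa(l)}^{(n)})$ for every $l$.
At the last index $k$ of an interval, \eqref{eqn:dominant} holds.
Hence $W_k^{(n)}\to V_{\kappa(k)}$ and $H_k^{(n)}\sim\gamma_{\kappa(k)}T_{\kappa(k)}^{(n)}$.
Now apply Lemma \ref{lem:flag}(i) and $y_k^{(n)}=H_{k-1}^{(n)}H_{k+1}^{(n)}/(H_k^{(n)})^2$.
\end{proof}
\noindent
Zero and nonzero multiple eigenvalues are approached at very different speeds.
\begin{corollary}
\label{cor:rates}
Assume (c).
Let $\lambda$ be an eigenvalue of multiplicity $r\ge2$ whose modulus is shared by no other eigenvalue, and let it occupy the positions $k+1,\dots,k+r$.
If $\lambda\ne0$, then
\[y_{k+j}^{(n)}\sim-\frac{j(r-j)\lambda^2}{n^2},\qquad x_{k+j}^{(n)}=\lambda+\frac{(r-2j+1)\lambda}{n}+o\Bigl(\frac1n\Bigr).\]
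If $\lambda=0$, then
\[y_{k+j}^{(n)}\sim-\frac{[j]_q[r-j]_q\,q^{3j-2r-1}}{(t^{(n)})^2},\qquad
h^{(n)}x_{k+j}^{(n)}\to q^{2j-r-1}+q^{2j-r-2}-q^{j-r-1}-q^{j-1}.\]
Here $1\le j<r$ for $y$, and $1\le j\le r$ for $x$.
\end{corollary}
\begin{proof}
The formulas for $y$ follow from \eqref{eqn:rate} and \eqref{eqn:qweights}, since $C_{k+j+1}=-C_{k+j}$.
By \eqref{eqn:det} and \eqref{eqn:rate}, $Q_l^{(n)}\sim\omega_l^{(n+1)}/\omega_l^{(n)}$, which tends to $\lambda_{a_l}$.
\par
Let $\lambda\ne0$.
Then $E_{k+j}^{(n)}=-j(r-j)\lambda n^{-2}+o(n^{-2})$ for $0\le j\le r$, because $E_l^{(n)}=y_l^{(n)}/Q_l^{(n)}$ and the two end terms are zero or exponentially small.
Summing $x_l^{(i+1)}-x_l^{(i)}=E_l^{(i)}-E_{l-1}^{(i)}$ over $i\ge n$ gives the formula for $x$.
\par
Let $\lambda=0$.
Then
\[h^{(n)}Q_{k+j}^{(n)}\to q^{2j-r-1},\qquad h^{(n)}E_{k+j-1}^{(n)}\to-(1-q^{j-1})(1-q^{r-j+1})q^{j-r-1}.\]
For $j=1$ the second limit holds because $E_k^{(n)}$ is zero or decays faster than any geometric sequence.
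Substitute these limits in the first equation of \eqref{eqn:QE}.
\end{proof}
The extended $q$-discrete LV system of \cite{WSI} consists of $M+1$ uncoupled copies of
\begin{align}
\label{eqn:qdLV}
\left\{\begin{aligned}
& u_k^{(n+1)}-u_k^{(n)}=h^{(n)}w_k^{(n)}\bigl(u_{k+1}^{(n)}-u_{k-1}^{(n+1)}\bigr),\quad k=1,\dots,2m-1,\\
& w_1^{(n)}=\frac{u_1^{(n)}}{1+h^{(n)}u_1^{(n)}},\quad
w_k^{(n)}=\frac{u_k^{(n)}w_{k-1}^{(n)}}{u_{k-1}^{(n+1)}}\ \ (k\ge2),\quad u_0^{(n)}=u_{2m}^{(n)}=0.
\end{aligned}\right.
\end{align}
By \cite[Proposition 4.5]{WSI}, the variables $x_k^{(n)}=u_{2k-1}^{(n)}+u_{2k-2}^{(n)}$ and $y_k^{(n)}=u_{2k-1}^{(n)}u_{2k}^{(n)}$ solve \eqref{eqn:qdToda}.
This transfers the criterion to the LV case.
\begin{theorem}
\label{thm:LV}
Consider a solution of \eqref{eqn:qdLV} with $u_k^{(n)}\ne0$ for $1\le k<2m$ and all $n$.
All $u_k^{(n)}$ converge if and only if the associated matrix $A$ satisfies (c).
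In that case, $u_{2k-1}^{(n)}\to\lambda_{a_k}$ and $u_{2k}^{(n)}\sim y_k^{(n)}/\lambda_{a_k}\to0$.
\end{theorem}
\begin{proof}
All $y_k^{(n)}$ are nonzero, so there is no breakdown by \eqref{eqn:QE}.
Convergence of the $u_k^{(n)}$ implies (a).
Conversely, assume (c).
Since $\det A=\prod_ku_{2k-1}^{(0)}\neq0$, no eigenvalue vanishes.
The assertions follow by induction on $k$ from $u_{2k-1}^{(n)}=x_k^{(n)}-u_{2k-2}^{(n)}$ and $u_{2k}^{(n)}=y_k^{(n)}/u_{2k-1}^{(n)}$.
\end{proof}
We close this section with two examples worked out by hand.
First, take $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, $q=1/2$ and $t^{(0)}=4$.
Then $H_1^{(n)}=(\rho^{(n)}(1)+\rho^{(n)}(-1))/2$ and $H_2^{(n)}=\rho^{(n)}(1)\rho^{(n)}(-1)$ never vanish, and $|1-\mu^{(n)}|>|-1-\mu^{(n)}|$ for every $n$.
Nevertheless,
\[y_1^{(n)}=\frac{4(-1)^n\vartheta_n}{(1+(-1)^n\vartheta_n)^2},\qquad\vartheta_n\coloneqq\prod_{i=1}^n\frac{2^i-1}{2^i+1},\]
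does not tend to $0$, because $\vartheta_n$ has a positive limit.
Thus the inequalities assumed in \cite[Theorem 5.6]{WSI} do not suffice without the uniformity used in its proof.
\par
Second, take
\[A=\begin{pmatrix}-1&1&0\\-2&3&1\\0&-2&-1\end{pmatrix},\qquad e_1^\top(zI-A)^{-1}e_1=\frac{z^2-2z-1}{(z-1)^2(z+1)}.\]
This matrix is defective and all its eigenvalues have modulus $1$, but (c) holds.
The diagonal tends to $(1,-1,1)$, so the two copies of the double eigenvalue are not adjacent.
Here $(C_1,C_2,C_3)=(-1,2,4)$.
With $\vartheta\coloneqq\Pi(-1)/\Pi(1)$, we get $y_1^{(n)}\sim-2(-1)^n\vartheta/n$ and $y_2^{(n)}\sim2(-1)^n/(\vartheta n)$.

\section{Extension to Hessenberg matrices}
\label{sec:5}
In this section, $A$ is any Hessenberg matrix, so that \eqref{eqn:LR} is a discrete Kostant--Toda equation.
The equation of \cite{WSYI} takes this form after transposition and a diagonal similarity, neither of which changes the diagonal entries.
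We first give a criterion for the $q$-shifts, and then modify the shifts so that no condition remains.
\par
Each eigenvalue of $A$ has one Jordan block, so its generalized eigenspace is still a copy of $V_a$ on which $A$ acts as $\lambda_a+\zeta$.
However, $W_k^{(0)}$ need not be a Krylov subspace.
The following lemma handles arbitrary subspaces.
\begin{lemma}
\label{lem:split}
\begin{enumerate}
\item[(i)] Suppose that \eqref{eqn:scaling} holds for some $\sigma_a^{(n)}$ and $\tau\in(0,1]$.
Then $\rho^{(n)}(A)U\to\zeta^{m_a-j}V_a$ for every $j$-dimensional subspace $U$ of $V_a$.
\item[(ii)] Let $V'$ and $V''$ be invariant subspaces with $V'\cap V''=0$ and
\[\bigl\|\rho^{(n)}(A)|_{V''}\bigr\|\,\bigl\|\rho^{(n)}(A)^{-1}|_{V'}\bigr\|\to0.\]
For a subspace $W$ of $V'\oplus V''$, let $W'$ be its projection to $V'$ and $W''\coloneqq W\cap V''$.
Then $\rho^{(n)}(A)W$ converges if and only if both $\rho^{(n)}(A)W'$ and $\rho^{(n)}(A)W''$ do, and its limit is the sum of their limits.
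\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $S_nf(\zeta)\coloneqq f(\sigma_a^{(n)}\zeta)$ and let $\psi^{(n)}$ be the quotient in \eqref{eqn:scaling}.
Then $\rho^{(n)}(A)U=S_n\psi^{(n)}S_n^{-1}U$.
Choose a basis of $U$ with orders of vanishing $i_1<\dots<i_j$.
Then $\psi^{(n)}S_n^{-1}U\to\psi_\tau\spn(\zeta^{i_1},\dots,\zeta^{i_j})$.
The coefficient of $v_{a,j}$ in $\psi_\tau\zeta^{i_1}\wedge\dots\wedge\psi_\tau\zeta^{i_j}$ is the determinant \eqref{eqn:hook} with $\nu_l'=m_a-j+l-1-i_l$, so it is nonzero.
Finally, $S_n$ multiplies a basis vector of degree $d$ by $(\sigma_a^{(n)})^d$, and $v_{a,j}$ is the only one of highest degree.
\par
For (ii), write $W=(I+B)(W'\oplus W'')$, where $B$ maps $V'$ into $V''$ and vanishes on $V''$.
With $P_n\coloneqq\rho^{(n)}(A)$, we have $P_nW=(I+P_nBP_n^{-1})(P_nW'\oplus P_nW'')$ and $P_nBP_n^{-1}\to0$.
\end{proof}
\begin{proposition}
\label{prop:separated}
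Suppose that \eqref{eqn:scaling} holds at every eigenvalue, and that the eigenvalues can be numbered so that
\[|\sigma_a^{(n)}\sigma_b^{(n)}|^m\,\bigl|\rho^{(n)}(\lambda_b)/\rho^{(n)}(\lambda_a)\bigr|\to0\quad\text{for }a<b.\]
Then $A^{(n)}$ tends to an upper bidiagonal matrix.
\end{proposition}
\begin{proof}
Expanding $\psi^{(n)}(\sigma_a^{(n)}\zeta)^{\pm1}$ modulo $\zeta^{m_a}$ gives
\begin{align}
\label{eqn:norm}
\bigl\|\rho^{(n)}(A)^{\pm1}|_{V_a}\bigr\|=O\bigl(|\rho^{(n)}(\lambda_a)|^{\pm1}|\sigma_a^{(n)}|^m\bigr).
\end{align}
Apply Lemma \ref{lem:split}(ii) with $V'=V_a$ and $V''=\bigoplus_{b>a}V_b$ for $a=1,2,\dots$ in turn, and then Lemma \ref{lem:split}(i).
Every $W_k^{(n)}$ tends to an invariant subspace, and Lemma \ref{lem:flag}(i) applies.
\end{proof}
Let $r_k$ be the dimension of $A^m\spn(e_1,\dots,e_k)$.
If $r_k>0$, let $b_k\in\bigwedge^{r_k}\C^m$ represent this subspace, and put $B_k\coloneqq\bigwedge^{r_k}A$.
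Let $\chi_k$ be the monic polynomial of least degree with $\chi_k(B_k)b_k=0$.
Among the roots of $\chi_k$ of greatest modulus, we call those of greatest multiplicity \emph{dominant}.
\begin{theorem}
\label{thm:Hessenberg}
For a Hessenberg matrix $A$ and the $q$-shifts, $A^{(n)}$ converges if and only if $\chi_k$ has exactly one dominant root for every $k$ with $r_k>0$.
The limit is then upper bidiagonal.
Convergence always holds if distinct eigenvalues have distinct moduli, whatever their multiplicities.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:flag}, $A^{(n)}$ converges if and only if every $W_k^{(n)}$ does, and its limit is then upper bidiagonal.
Apply Lemma \ref{lem:split}(ii) with $V'=A^m\C^m$, $V''=\ker A^m$ and $W=W_k^{(0)}$.
Its hypothesis holds by \eqref{eqn:norm}, because $\rho^{(n)}(0)$ decays faster than any geometric sequence.
The subspaces $\rho^{(n)}(A)W''$ converge by Lemma \ref{lem:split}(i).
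On $V'$ we have $\rho^{(n)}(A)=\prod_{i<n}(I-\mu^{(i)}A^{-1})\,A^n$, and the product tends to an invertible map.
Also $A^mW'=A^mW$.
Hence $W_k^{(n)}$ converges if and only if $r_k=0$ or the line through $B_k^nb_k$ converges.
\par
Let $z_1,\dots,z_s$ be the dominant roots of $\chi_k$, and let $e$ be their multiplicity.
They are nonzero, since $A$ is invertible on $V'$.
The Jordan decomposition gives
\[B_k^nb_k=n^{e-1}\Bigl(\sum_{i=1}^sz_i^n\phi_i+o(|z_1|^n)\Bigr)\]
with linearly independent eigenvectors $\phi_i$.
If $s=1$, the line converges.
If $s\ge2$, its convergence would force $(z_1/z_2)^n$ to converge, which is impossible because $|z_1|=|z_2|$ and $z_1\neq z_2$.
The last assertion follows from Proposition \ref{prop:separated} and the proof of Proposition \ref{prop:qweights}.
\end{proof}
The obstructions in Theorems \ref{thm:parity} and \ref{thm:Hessenberg} persist because the $q$-shifts are summable.
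They disappear for the following sequence, which does not depend on the matrix or its size.
\begin{theorem}
\label{thm:universal}
Fix $\theta>0$ and let
\[\mu^{(n)}=-\theta\bigl((n+1)^{-2/3}+\sqrt{-1}\,(n+1)^{-3/4}\bigr).\]
For every complex Hessenberg matrix for which \eqref{eqn:LR} does not break down, $A^{(n)}$ tends to an upper bidiagonal matrix, whose diagonal lists the eigenvalues.
If all eigenvalues are real, the same holds for the real shifts $\mu^{(n)}=-\theta(n+1)^{-2/3}$.
\end{theorem}
\begin{proof}
For $\lambda_a\ne0$, the proof of \eqref{eqn:scaling} used only $\mu^{(n)}\to0$.
For $\lambda_a=0$, take $\sigma_a^{(n)}=-\sum_{i<n}1/\mu^{(i)}\sim3n^{5/3}/(5\theta)$.
Since $\sum_{i<n}|\mu^{(i)}|^{-2}=O(n^{7/3})=o(|\sigma_a^{(n)}|^2)$, taking logarithms gives \eqref{eqn:scaling} with $\tau=1$.
So every $\sigma_a^{(n)}$ grows like a power of $n$.
\par
Since $\sum_i|\mu^{(i)}|^2<\infty$, a nonzero eigenvalue $\lambda$ satisfies
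\[\log|\rho^{(n)}(\lambda)|=n\log|\lambda|+\frac\theta{|\lambda|^2}\bigl(3n^{1/3}\operatorname{Re}\lambda+4n^{1/4}\operatorname{Im}\lambda\bigr)+O(1),\]
while $n^{-1}\log|\rho^{(n)}(0)|\to-\infty$.
Number the eigenvalues in decreasing lexicographic order of $(|\lambda|,\operatorname{Re}\lambda,\operatorname{Im}\lambda)$.
Then $|\rho^{(n)}(\lambda_b)/\rho^{(n)}(\lambda_a)|=O(\exp(-cn^{1/4}))$ for $a<b$ and some $c>0$, and Proposition \ref{prop:separated} applies.
For the real shifts, the term in $n^{1/4}$ is absent, and the remaining terms separate real eigenvalues.
\end{proof}

\section{Concluding remarks}
\label{sec:6}
We have characterized convergence of the non-autonomous discrete Toda equation to triangular form for all unreduced complex tridiagonal matrices and all shifts without breakdown, and found the leading term of every subdiagonal entry.
For the extended $q$-discrete Toda equation and LV system, this replaces the assumption of simple eigenvalues with distinct moduli by a condition that is both necessary and sufficient.
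For Hessenberg matrices, we have given an exact criterion for the $q$-shifts and a sequence of shifts that works for every spectrum.
\par
All these results concern exact arithmetic, so the question of numerical stability raised in \cite{WSI} is not addressed here.
The shifts of Theorem \ref{thm:universal} separate eigenvalues of equal modulus only slowly, and are not proposed as a practical strategy.
It would be interesting to find a counterpart of Theorem \ref{thm:main} for Hessenberg matrices with arbitrary shifts, where the answer depends on more than the characteristic polynomial.

\end{document}
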